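# Resonant and associated $W^\pm W^\pm h^0$ production via vector-boson fusion in the Georgi-Machacek model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Georgi-Machacek (GM) model, $H_5^{\pm\pm}h^0$ production via vector-boson fusion leads to the signal $W^\pm W^\pm h^0+2$ jets. We show that, for a heavy fiveplet, the existing prediction leaves out the larger part of this signal. A singly produced $H_5^{\pm\pm}$ reaches the same final state by a direct three-body decay, even in the H5plane scenario, where no cascade is open. We obtain $R=\Gamma(WWh^0)/\Gamma(WW)$ for arbitrary GM couplings as a one-fold integral of elementary functions. In the H5plane it is $0.26\%$, $0.55\%$ and $1.55\%$ at $m_5=0.7$, $1$ and $2$ TeV. This ratio multiplies the single-production rate at every order in QCD, so the new term is known at next-to-next-to-leading order. We also derive the $H_5^{\pm\pm}h^0$ cross section analytically at leading power in $1/m_5$. As $m_5/m_W\to\infty$, the resonant term exceeds it by a factor of at least six for any parton distributions. For power-law luminosities we estimate a factor of $1.6$–$6$ at 1 TeV and $3$–$8$ at 2 TeV.

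## I. INTRODUCTION

The discovery of the 125 GeV Higgs boson [1] left open whether scalars other than a doublet take part in electroweak symmetry breaking. The Georgi-Machacek (GM) model [2] adds a real and a complex triplet while keeping custodial symmetry at tree level. Its physical scalars are a fiveplet $H_5$, a triplet $H_3$ and two singlets $h^0$ and $H^0$. The doubly charged state $H_5^{\pm\pm}$ can be produced by vector-boson fusion (VBF), and ATLAS has searched for it at masses up to 3 TeV [3].

Single $H_5^{\pm\pm}$ production is known inclusively at next-to-next-to-leading order (NNLO) in QCD [4], and differentially at next-to-leading order (NLO) [5]. Yang et al. [6] computed $pp\to H_5^{\pm\pm}h^0jj$ at NLO in the H5plane scenario. They scanned fiveplet masses up to 1 TeV and proposed $W^\pm W^\pm h^0jj$ as the signal. To our knowledge, theirs is still the only prediction for this process. CMS and ATLAS have recently searched for this final state [7].

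The H5plane was designed to have $m_3>m_5$, and $H_5^{\pm\pm}\to W^\pm W^\pm$ is treated as its only open decay [3,8]. The final state $W^\pm W^\pm h^0$ has been discussed for the opposite mass ordering, where it arises from a cascade through an on-shell $H_3^\pm$ [9]. However, the direct decay $H_5^{\pm\pm}\to W^\pm W^\pm h^0$ is open for either ordering once $m_5>2m_W+m_h\simeq286$ GeV. It contributes to the signal of Ref. [6] at the same order in the couplings as associated production.

In this paper we calculate this contribution, derive an analytic formula for associated production, and compare the two. We use the effective $W$ approximation [10]. The logarithms we find come from known electroweak splittings [11], and analogous three-body widths have been studied for heavy doublet Higgs bosons [12]. No simulation is used; the numbers come from simple quadrature of the formulas given below.

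Section II gives the couplings and the amplitude common to both mechanisms. Section III contains the two calculations and their comparison. Section IV summarizes the results and their limitations.

## II. GEORGI-MACHACEK MODEL

We use the scalar potential and the parameters $\lambda_{1,\dots,5}$, $M_{1,2}$, $\mu_3^2$ of Refs. [6,13]. The triplet vacuum expectation value enters through $s_H=\sin\theta_H=\sqrt8\,v_\Delta/v$, and $\alpha$ is the singlet mixing angle. We write

$$M=m_5^2,\qquad w=m_W^2,\qquad L=\ln(M/w),\qquad \rho_h=m_h^2/w,$$

and take $m_W=80.4$ GeV, $m_h=125$ GeV, $v=246$ GeV and $g^2=4w/v^2$.

The interactions needed are [13]

$$
\begin{aligned}
\mathcal L\supset{}& g m_W\kappa\,h^0W^+\!\cdot W^- -\hat g\,v\,h^0H_5^{++}H_5^{--}
+\Big\{\frac{g^2s_H}{2\sqrt2}\big[v+(\kappa+\zeta)h^0\big]H_5^{--}\,W^+\!\cdot W^+\\
&+\frac{igc_H}{\sqrt2}W^{+\mu}H_5^{--}\overleftrightarrow{\partial}_{\!\mu}H_3^+
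+\frac{ig\zeta s_H}{2c_H}W^{+\mu}H_3^-\overleftrightarrow{\partial}_{\!\mu}h^0+{\rm h.c.}\Big\},
\end{aligned}\tag{2.1}
$$

where

$$
\begin{aligned}
\kappa&=c_\alpha c_H-\sqrt{8/3}\,s_\alpha s_H,\qquad
\zeta=-c_H\big(c_\alpha+\sqrt{8/3}\,s_\alpha c_H/s_H\big),\\
\hat g\,v&=(4\lambda_2+\lambda_5)vc_Hc_\alpha-\big[8\sqrt3(\lambda_3+\lambda_4)v_\Delta+2\sqrt3M_2\big]s_\alpha .
\end{aligned}\tag{2.2}
$$

Custodial symmetry forbids an $h^0H_5^\pm W^\mp$ vertex.

For small $s_H$, the mass matrices give $\mu_3^2=M-\hat gv^2/2$ and $s_\alpha=-\sqrt{3/2}\,s_H\mu_3^2/(m_H^2-m_h^2)$. In this limit

$$
\kappa=1,\quad \hat g=4\lambda_2+\lambda_5,\quad m_3^2=M-\lambda_5v^2,\quad
\zeta=\frac{2M-\hat gv^2}{M-\frac32\lambda_5v^2-m_h^2}-1 .\tag{2.3}
$$

The H5plane then has $\lambda_5=-2/3$ and $\lambda_2=0.4\,m_5/{\rm TeV}$ [8].

Consider $W^+_\mu(q_1)W^+_\nu(q_2)\to H_5^{++}(P)h^0(p)$, with $s=(q_1+q_2)^2$, $t=(q_1-p)^2$ and $u=(q_2-p)^2$. The diagrams are the contact term, $s$-channel $H_5^{++}$ exchange, and $t$- and $u$-channel exchange of $W$ and $H_3$. Terms proportional to $q_1^\mu$ or $q_2^\nu$ vanish against massless quark currents and against polarization vectors. In the unitary-gauge $W$ propagator we may therefore replace $(q_1-p)^\mu(q_1-p)^\nu$ by $-p^\mu P^\nu$. The diagrams sum to $(g^2s_H/\sqrt2)N^{\mu\nu}$, with

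$$
\begin{aligned}
N^{\mu\nu}&=A\,g^{\mu\nu}+2B_t\,p^\mu P^\nu+2B_u\,P^\mu p^\nu,\qquad
B_t=\frac{\kappa}{t-w}+\frac{\zeta}{t-m_3^2},\\
A&=\kappa+\zeta+\frac{\hat gv^2}{s-M}+2\kappa w\Big(\frac1{t-w}+\frac1{u-w}\Big).
\end{aligned}\tag{2.4}
$$

Here $B_u$ is $B_t$ with $t\to u$. In the same normalization, the single-production vertex is $vg^{\mu\nu}$. Equation (2.4) holds at tree level for all GM parameters and all $W$ virtualities.

## III. RESULTS AND DISCUSSION

We treat $H_5^{\pm\pm}$ in the narrow-width approximation. Associated production has $m_{WW}=m_5$. Resonant production has $m_{WWh}=m_5$, and hence $m_{WW}\le m_5-m_h$. The two regions are disjoint, so the rates add:

$$
\sigma(W^\pm W^\pm h^0jj)=\mathcal B(H_5^{\pm\pm}\to W^\pm W^\pm)\,\big[\sigma_{\rm assoc}+R\,\sigma_1\big],\qquad
R=\frac{\Gamma(W^\pm W^\pm h^0)}{\Gamma(W^\pm W^\pm)} .\tag{3.1}
$$

Here $\sigma_{\rm assoc}$ and $\sigma_1$ are the cross sections for $H_5^{\pm\pm}h^0jj$ and $H_5^{\pm\pm}jj$. Reference [6] keeps only the first term. Other resonant topologies, such as $H_3^\pm W^\pm jj$ with $H_3^\pm\to W^\pm h^0$, would add further positive terms and are not included.

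By the *heavy limit* we mean $m_5/m_W\to\infty$ with the quartic couplings and $M/S$ fixed, where $\sqrt S$ is the collider energy. We take $s_H$ small enough for $H_5^{\pm\pm}$ to remain narrow. Equation (2.3) then gives $\kappa,\zeta\to1$ and $m_3/m_5\to1$, and the $\hat g$ term is power suppressed.

### A. $H_5^{\pm\pm}h^0$ VBF production

We work in the heavy limit, at leading order in QCD and without jet cuts.

Two transverse bosons give amplitudes of order one in Eq. (2.4). A longitudinal boson of virtuality $Q\sim m_W$ has polarization vector $\simeq q/Q$ and enhances the amplitude by a power of $m_5/m_W$. At leading power, at least one quark must therefore emit such a boson. We take it to be $q_2$ and treat the other quark line exactly.

Up to terms proportional to $q_1^\mu$, we have $q_2^\mu=p^\mu+P^\mu$. For any mass $m$ it follows that

$$
\Big[g^{\mu\nu}+\frac{2p^\mu P^\nu}{t-m^2}+\frac{2P^\mu p^\nu}{u-m^2}\Big]q_{2\nu}
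=\frac{(M+q_2^2-m^2)p^\mu}{t-m^2}+\frac{(m_h^2+q_2^2-m^2)P^\mu}{u-m^2}.\tag{3.2}
$$

Using this for $m=m_W$ and $m=m_5$ gives

$$
V^\mu\equiv N^{\mu\nu}q_{2\nu}\simeq\frac{Mp^\mu+2wq_2^\mu}{t-w}-\frac{MP^\mu}{u-M}.\tag{3.3}
$$

The omitted terms with a pole at $u=w$ matter only when $h^0$ is collinear to the second beam. They are accounted for by exchanging the two quark lines, which doubles the result. The interference between the two assignments is power suppressed or vanishes on integrating over the quark azimuths.

**Kinematics.** Set $q_2^2=0$ and define

$$Q^2=-q_1^2,\qquad T=-t,\qquad \nu=2q_1\!\cdot q_2,\qquad z=M/\nu,\qquad \bar z=1-z.$$

Decompose $p=a\bar q+a'q_2+p_\perp$, where $\bar q=q_1+Q^2q_2/\nu$ is lightlike. The mass-shell conditions give

$$
\begin{aligned}
a&=\bar z-T/\nu,\qquad a'\nu=m_h^2+T-(1-a)Q^2,\\
|p_\perp|^2&=aT-(1-a)(aQ^2+m_h^2),
\end{aligned}\tag{3.4}
$$

and $M-u\simeq\nu(z+a)$. The longitudinal polarization of the first boson is $\epsilon_L=(\bar q+Q^2q_2/\nu)/Q$. With $\gamma=\rho_h-1+2/z$, Eq. (3.3) becomes

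$$
V_\perp=\frac{-Mp_\perp}{(T+w)(z+a)},\qquad
\epsilon_L\!\cdot V=\frac{-M}{2Q(T+w)}\Big[w\gamma+\frac{(2a-1)Q^2}{z+a}\Big].\tag{3.5}
$$

**Convolution formula.** Let $y$ be the momentum fraction lost by the first quark. The usual deep-inelastic decomposition of its current gives the weight

$$
dy\,\frac{Q^2dQ^2}{(Q^2+w)^2}\,\frac{d\Phi}{\nu}\Big[\tfrac12f_T(y)|V_\perp|^2+f_L(y)(\epsilon_L\!\cdot V)^2\Big],\tag{3.6}
$$

where

$$f_L(y)=\frac{1-y}{y},\qquad f_T(y)=f_L(y)+\frac y2 .$$

For associated production, $d\Phi=dT/(8\pi\nu)$. For single production, $V=vq_2$ and $d\Phi=2\pi\delta(\nu-Q^2-M)$, so Eq. (3.6) integrates to $dy\,(2\pi/g^2)f_L(y)\,\delta(1-z)$. Normalizing to this and adding both quark lines, we obtain

$$
\boxed{\;\sigma_{\rm assoc}=\frac{g^2}{16\pi^2}\int_0^1dz\,\big[c_T(z)\,\sigma_T(M/z)+c_L(z)\,\sigma_1(M/z)\big]\;}\tag{3.7}
$$

Here $\sigma_1$ is regarded as a function of the squared mass at fixed $s_H$. The function $\sigma_T$ is the same convolution with $f_L$ replaced by $f_T$ on one line. The kernels are

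$$
\begin{aligned}
c_T&=z\int\frac{dQ^2\,dT}{(Q^2+w)^2(T+w)^2}\,\frac{Q^2|p_\perp|^2}{(z+a)^2},\\
c_L&=\frac z2\int\frac{dQ^2\,dT}{(Q^2+w)^2(T+w)^2}\Big[w\gamma+\frac{(2a-1)Q^2}{z+a}\Big]^2 ,
\end{aligned}\tag{3.8}
$$

integrated over $a>0$ and $|p_\perp|^2\ge0$.

**Evaluation of the kernels.** At fixed $T$, the variable $Q^2/w$ runs up to $X=T/[(1-a)w]-\rho_h/a$. The $Q^2$ integrals follow from

$$
\begin{aligned}
\int_0^X\frac{k(X-k)}{(1+k)^2}dk&=(X+2)\ln(1+X)-2X,\\
\int_0^X\frac{(\gamma+bk)^2}{(1+k)^2}dk&=\frac{(\gamma-b)^2X}{1+X}+2b(\gamma-b)\ln(1+X)+b^2X .
\end{aligned}\tag{3.9}
$$

We split the $T$ integral at a scale between $w$ and $M$.

- Below this scale, $a=\bar z$ and $T+w=zw(X+\eta)$, with $\eta=\rho_h/\bar z+1/z$.
- Above it, the light masses drop out and $X=M\theta/[wz(z+\theta)]$, with $\theta=T/\nu<\bar z$.

The dependence on the intermediate scale cancels in the sum. With $b=1-2z$, $\ell=L+\ln(\bar z/z^2)$ and $I=\ln\eta/(\eta-1)$, the result is

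$$
\begin{aligned}
c_T={}&z\bar z\Big[\tfrac12\ell^2-2\ell+2+\eta I+{\rm Li}_2(1-\eta)+{\rm Li}_2(-\bar z/z)\Big]\\
&+z\int_0^{\bar z}d\theta\Big[\frac{\bar z}{1-\theta}-\frac{z}{(1-\theta)^2}\Big]\Big[L-2+\ln\frac{\theta}{z(z+\theta)}\Big],\\[4pt]
2c_L={}&b^2\Big[L-1+\ln\frac{\bar z}{z^3\eta}\Big]+2b(\gamma-b)I+(\gamma-b)^2\frac{1-I}{\eta-1}\\
&+\frac{\bar z(1+2z)^2}{1+z}+\frac{2\ln z}{(1+z)^2}.
\end{aligned}\tag{3.10}
$$

The remaining $\theta$ integral contains only logarithms and dilogarithms. Equations (3.7) and (3.10) give the leading-power cross section for the process of Ref. [6] at any hadron collider.

### B. Resonant $W^\pm W^\pm h^0$ production

The decay $H_5^{++}(P)\to W^+(k_1)W^+(k_2)h^0(p)$ follows from Eq. (2.4) by the crossing $q_i\to-k_i$, $P\to-P$. We now keep all masses and couplings exactly.

Put $t_1=t-w$ and $u_1=u-w$. Then

$$2k_1\!\cdot p=t_1-m_h^2,\qquad 2k_2\!\cdot P=M-t_1,\qquad 2p\cdot P=t_1+u_1=M+m_h^2-s,$$

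and likewise with $k_1\leftrightarrow k_2$, $t_1\leftrightarrow u_1$. Contracting with the polarization sums $-g^{\mu\nu}+k_i^\mu k_i^\nu/w$ gives

$$
\begin{aligned}
F\equiv4w^2\sum|N|^2={}&A^2\big[8w^2+(s-2w)^2\big]+2B_tB_uE_tE_u\\
&+\Big\{B_t^2\big[(t_1-m_h^2)^2-4wm_h^2\big]\big[(M-t_1)^2-4wM\big]\\
&\qquad-2AB_tG_t+(t\leftrightarrow u)\Big\},
\end{aligned}\tag{3.11}
$$

where

$$
\begin{aligned}
E_t&=(t_1-m_h^2)(M-u_1)-2w(t_1+u_1),\\
G_t&=(s-2w)(t_1-m_h^2)(M-t_1)-2w(E_t+E_u)-4w^2(t_1+u_1).
\end{aligned}
$$

The corresponding two-body quantity is $v^2(M^2-4wM+12w^2)$. The three- and two-body phase spaces are $ds\,dt/(128\pi^3M)$ and $\sqrt{1-4w/M}/(8\pi)$. The identical-particle factors cancel, and

$$
\boxed{\;R=\frac{\displaystyle\int_{4w}^{(m_5-m_h)^2}ds\int_{t_-}^{t_+}dt_1\,F}{16\pi^2v^2M\sqrt{1-4w/M}\,(M^2-4wM+12w^2)}\;}\tag{3.12}
$$

with

$$
2t_\pm=M+m_h^2-s\pm\sqrt{1-4w/s}\,\sqrt{(M+m_h^2-s)^2-4Mm_h^2}.
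$$

At fixed $s$, $F$ is rational in $t_1$ with at most double poles, so the inner integral is elementary. If $m_h+m_W<m_3<m_5-m_W$, the $H_3$ pole must be given its width, and it reproduces the cascade of Ref. [9].

The fiveplet is a colorless scalar, so its production and decay factorize without spin correlations, and QCD corrections affect production only. The term $R\sigma_1$ in Eq. (3.1) therefore holds at every order in $\alpha_s$ and with any cuts on the jets. The NNLO cross sections of Ref. [4] give it directly at NNLO.

**Values in the H5plane.** We substitute $\sqrt s=m_c+m_r\cos\varphi$, where $m_c\pm m_r$ are the endpoints of $\sqrt s$. The integrand is then smooth and periodic, and the trapezoidal rule converges exponentially. Table I lists the contribution of each node for step $\pi/6$. Doubling the step changes $R$ by less than 3% of its value.

**Table I.** The ratio $R$ in the H5plane at small $s_H$. The node contributions and the last two columns are in percent.

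| $m_5$ (TeV) | $\zeta$ | $\hat g$ | $30^\circ$ | $60^\circ$ | $90^\circ$ | $120^\circ$ | $150^\circ$ | $R$ | Eq. (3.16) |
|---|---|---|---|---|---|---|---|---|---|
| 0.7 | 0.781 | 0.453 | 0.009 | 0.055 | 0.110 | 0.075 | 0.016 | **0.26** | 0.31 |
| 1 | 0.860 | 0.933 | 0.012 | 0.117 | 0.249 | 0.153 | 0.019 | **0.55** | 0.64 |
| 2 | 0.940 | 2.533 | 0.029 | 0.300 | 0.703 | 0.491 | 0.023 | **1.55** | 1.66 |

At fixed masses, $R$ is a quadratic form in $(\kappa,\zeta,\hat g)$. For the H5plane masses $m_5=1$ TeV and $m_3=1.02$ TeV, the same quadrature gives

$$
100\,R=0.50\,\kappa^2+3.01\,(\zeta-0.844\kappa-0.043\hat g)^2+0.0045\,(\hat g-4.3\kappa)^2 .\tag{3.13}
$$

No choice of the scalar self-coupling or of the $H_3$ coupling can therefore bring $R$ below about $0.5\%\times\kappa^2$ at these masses. In the H5plane $\kappa\ge1$, and $m_3$ barely changes with $s_H$ [8], so this floor also applies at finite $s_H$.

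**Heavy limit.** As in Sec. III A, one boson is longitudinal and we can use the crossed form of Eq. (3.3). With $x=2k_1\!\cdot P/M$ and $\bar x=1-x$, Eq. (3.12) becomes

$$
R=\frac{g^2}{8\pi^2}\int dx\,\mathcal P(x),\qquad \mathcal P(x)=\frac1{M^2}\int dt\sum_{\epsilon_1}|\epsilon_1\!\cdot V|^2 .
$$

First take $x\gg m_W/m_5$, and define $D=\bar x^2+\rho_hx$ and $J=1-x\bar x+\rho_hx/2$. When $h^0$ is collinear to $k_1$, with relative transverse momentum $k_T$,

$$
t_1=\frac{k_T^2+wD}{x\bar x},\qquad \sum|\epsilon_1\!\cdot V|^2=\frac{M^2(k_T^2+wJ^2)}{x^2t_1^2}.
$$

At wide angles the sum is $M^2\bar x\,[1-t/(xM)]/(xt)$, with $t<xM$. Joining the two regions gives

$$
\mathcal P=\frac{\bar x}{x}\Big[L+\ln\frac{x^2\bar x}{D}-2+\frac{J^2}{D}\Big].\tag{3.14}
$$

For $x\ll1$, $V^\mu$ reduces to the eikonal current $\frac M2\,(p^\mu/k_1\!\cdot p-P^\mu/k_1\!\cdot P)$. Its angular integral gives

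$$
\mathcal P=\frac1x\Big[\ln\frac{1+\beta}{1-\beta}-\beta\Big],\qquad \beta^2=1-\frac{4w}{x^2M}.\tag{3.15}
$$

With $\beta=\tanh\psi$, the integral of Eq. (3.15) up to $x=1$ is

$$\int d\psi\,\tanh\psi\,(2\psi-\tanh\psi)=\frac{L^2}4-\frac L2+1-\frac{\pi^2}{12}.$$

The part of Eq. (3.14) that is not singular as $x\to0$ adds $-L+3+C$, where

$$C=\int_0^1dx\,\frac{\bar x}{x}\Big[\ln\frac{\bar x}{D}+\frac{J^2}{D}-1\Big]\simeq-0.80 .$$

Hence, up to power corrections,

$$
R=\frac{g^2}{16\pi^2}\Big[\frac{L^2}2-3L+8-\frac{\pi^2}6+2C\Big].\tag{3.16}
$$

The last column of Table I shows this expression approaching the exact result as $m_5$ grows. Unlike associated production, the decay has a soft singularity, because a hard $W_L^\pm$ can turn into $h^0$ by emitting a soft $W^\pm$.

### C. Comparison of the two signal components

**A bound independent of the parton distributions.** Equation (3.10) gives $c_T=\frac12z\bar zL^2+O(L)$ and $c_L=O(L)$. Equation (3.16) gives $R=g^2L^2/(32\pi^2)+O(L)$. Therefore

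$$
\lim_{L\to\infty}\frac{\sigma_{\rm assoc}}{R\,\sigma_1}=\frac{\int_0^1 dz\,z\bar z\,\sigma_T(M/z)}{\sigma_1(M)}.\tag{3.17}
$$

Write $\sigma_1(M)=\int d\omega\,f_L(\omega)\Omega(\omega)$, where $\Omega\ge0$ contains the quark distributions and the other boson line. Then $\sigma_T(M/z)=\int dy\,f_T(y)\Omega(zy)$. Substituting $\omega=zy$ shows that Eq. (3.17) is the average, with weight $f_L\Omega\ge0$, of

$$
K(\omega)=\frac{1}{f_L(\omega)}\int_\omega^1dz\,\bar z\,f_T(\omega/z)
=\frac{(1-\omega)^2}{6}+\frac{\omega^2}{2}\Big[\frac{-\ln\omega}{1-\omega}-1\Big].\tag{3.18}
$$

For $0<\omega<1$ we have $-\ln\omega\le(1-\omega^2)/(2\omega)$. This gives $K\le(1-\omega)(2+\omega)/12\le1/6$, and so

$$
\boxed{\;\lim_{m_5/m_W\to\infty}\frac{R\,\sigma_1}{\sigma_{\rm assoc}}\ \ge\ 6\;}\tag{3.19}
$$

for any parton distributions and any fixed $m_5/\sqrt S$. The constant cannot be improved without information on the distributions, since $K(0)=1/6$. In this limit the term kept in Ref. [6] is at most one seventh of the signal in Eq. (3.1).

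**Estimates at finite mass.** At a few TeV the subleading logarithms and constants matter, so we use the full kernels (3.10). We model the luminosity by a power law, $\sigma_1\propto M^{-n}$, for which

$$\frac{\sigma_T}{\sigma_1}=\frac{\int dy\,y^nf_T}{\int dy\,y^nf_L}=1+\frac{n(n+1)}{2(n+2)}.$$

The moments of the kernels, with the constants evaluated by five-point Gauss quadrature, are

$$
\begin{aligned}
\int dz\,z\,c_T&=\frac{L^2}{24}-\frac{7L}{36}+0.20,&\qquad \int dz\,z\,c_L&=\frac L{12}+0.46,\\
\int dz\,z^2c_T&=\frac{L^2}{20}-\frac{11L}{75}+0.18,&\qquad \int dz\,z^2c_L&=\frac L{15}-0.15 .
\end{aligned}\tag{3.20}
$$

Table II shows the resulting ratios. At the LHC, $\sigma_1$ falls faster than $n=1$ at these masses [4], so that choice favors associated production.

**Table II.** The two terms of Eq. (3.1), relative to single production. The last three columns are leading-power estimates.

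| $m_5$ (TeV) | $R$ | $\sigma_{\rm assoc}/\sigma_1$, $n=1$ | $\sigma_{\rm assoc}/\sigma_1$, $n=2$ | $R\sigma_1/\sigma_{\rm assoc}$ |
|---|---|---|---|---|
| 1 | 0.55% | 0.34% | 0.09% | 1.6–6 |
| 2 | 1.55% | 0.51% | 0.20% | 3–8 |

We expect the power corrections to these estimates to be at least as large as those seen in Table I. For $n=1$, the two terms are about equal at $m_5=0.7$ TeV, inside the range scanned in Ref. [6].

Published simulations give a rough check of the normalization. After VBF cuts and summed over charges, Ref. [6] finds $\sigma_{\rm assoc}=2.3\,s_H^2$ fb for $m_5=300$ GeV at 14 TeV. With nearly the same cuts, Ref. [5] finds $\sigma_1=740\,s_H^2$ fb for $m_5=340$ GeV at 13 TeV. Their ratio, $0.3\%$, overestimates the ratio at a common mass and energy. Equation (3.7) with $n=1$, extrapolated down to 300 GeV, gives $0.17\%$.

## IV. SUMMARY

The $W^\pm W^\pm h^0jj$ signal of the GM model contains a resonant term that is absent from the existing prediction. Equation (3.12) gives this term for arbitrary couplings, and it inherits the NNLO QCD accuracy of single $H_5^{\pm\pm}$ production. Equations (3.7) and (3.10) give associated $H_5^{\pm\pm}h^0$ production analytically at leading power. In the heavy limit the resonant term is at least six times larger, whatever the parton distributions. We estimate that including it multiplies the predicted signal by about 2.6–7 at $m_5=1$ TeV and by 4–9 at 2 TeV. A search for a heavy fiveplet in this final state should therefore target the $W^\pm W^\pm h^0$ mass as well as the $W^\pm W^\pm$ mass.

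These results are at tree level in the electroweak couplings and assume a narrow fiveplet. The finite-mass comparison is an estimate made without jet cuts, and we give no detector-level discovery projection. At the benchmark masses of Ref. [6], 200 and 300 GeV, the three-body decay is closed or barely open, so the cross sections tabulated there are unaffected.

## References

[1] ATLAS Collaboration, Phys. Lett. B **716**, 1 (2012); CMS Collaboration, Phys. Lett. B **716**, 30 (2012).

[2] H. Georgi and M. Machacek, Nucl. Phys. B **262**, 463 (1985); M. S. Chanowitz and M. Golden, Phys. Lett. B **165**, 105 (1985).

[3] ATLAS Collaboration, Phys. Lett. B **860**, 139137 (2025), arXiv:2407.10798.

[4] P. Bolzoni, F. Maltoni, S.-O. Moch and M. Zaro, arXiv:1109.3717; M. Zaro and H. E. Logan, LHCHXSWG-2015-001; D. de Florian et al., arXiv:1610.07922, Sec. IV.4.4.

[5] C. Degrande, K. Hartling, H. E. Logan, A. D. Peterson and M. Zaro, arXiv:1512.01243.

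[6] Q. Yang, R.-Y. Zhang, W.-G. Ma, Y. Jiang, X.-Z. Li and H. Sun, arXiv:1810.08965.

[7] CMS Collaboration, arXiv:2604.24531; ATLAS Collaboration, arXiv:2609.25153.

[8] H. E. Logan and M. B. Reimer, arXiv:1709.01883.

[9] C.-W. Chiang and K. Yagyu, arXiv:1211.2658; C.-W. Chiang, A.-L. Kuo and T. Yamada, arXiv:1511.00865.

[10] S. Dawson, Nucl. Phys. B **249**, 42 (1985); G. L. Kane, W. W. Repko and W. B. Rolnick, Phys. Lett. B **148**, 367 (1984).

[11] J. Chen, T. Han and B. Tweedie, arXiv:1611.00788.

[12] F. Domingo and S. Paßehr, arXiv:1907.05468; arXiv:2207.05776.

[13] K. Hartling, K. Kumar and H. E. Logan, arXiv:1404.2640.
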